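\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{lmodern}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\llim}{\varprojlim}
\newcommand{\llo}{\mathop{{\textstyle\varprojlim}^{1}}}
\newcommand{\Rp}{\mathbb{R}_{+}}
\newcommand{\As}{\mathfrak{A}}
\newcommand{\cz}{\overline{\{0\}}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\im}{im}

\title{The Milnor sequence for $E$-theory via rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be separable $C^*$-algebras and let $(C_n)$ be a shape system for $SA\otimes\K$. Carri\'on proved that there is a natural exact sequence
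\[
0\to\llo[C_n,S^2B\otimes\K]\to E(A,B)\to\llim[C_n,SB\otimes\K]\to0
\]
whose left-hand term is the closure of zero in $E(A,B)$. We give a short proof from the definitions. Once the source algebra is presented by self-adjoint contractions and one relation, an asymptotic morphism becomes a ray in a convex set along which the error in the relation tends to zero. The sequence then comes from cutting and joining paths. The proof needs neither Dadarlat's description of asymptotic morphisms by strong homotopy morphisms nor the Hausdorffization theorem of Carri\'on and Schafhauser.
\end{abstract}

\maketitle

\section{Introduction}

Connes and Higson \cite{CH90} attach to separable $C^*$-algebras $A$ and $B$ the group $E(A,B)=[[SA\otimes\K,SB\otimes\K]]$ of homotopy classes of asymptotic morphisms. Carri\'on and Schafhauser \cite{CS24} gave this group a topology, parallel to the one on $KK(A,B)$ studied by Dadarlat \cite{Dad05}. Points need not be closed, so there are two groups to describe: the closure of zero $\cz$, whose nonzero elements are called phantom classes, and the Hausdorff quotient $EL(A,B)=E(A,B)/\cz$.

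In $KK$-theory the closure of zero was expressed as a $\varprojlim^1$ by Schochet \cite{Sch96,Sch02} in the presence of the UCT, and by Willett and Yu \cite{WY26} in general, using controlled $KK$-groups. In $E$-theory, every inductive limit in the first variable has a Milnor sequence whose outer terms are built from $E$-groups \cite[Proposition~7.2]{GHT00}. Carri\'on \cite{Car26} found a sequence that describes both $\cz$ and $EL(A,B)$ by ordinary homotopy classes of $^*$-homomorphisms. Milnor sequences also arise from limits of mapping spaces in the $\infty$-categorical approach of Bunke and D\"unzinger \cite{BD24}. Bunke \cite[Section~6.2]{Bun26} discusses the sequences of Schochet, Willett--Yu and Carri\'on in that language.

Write $[C,D]$ for the homotopy classes of $^*$-homomorphisms from $C$ to $D$. Following Blackadar \cite{Bla85}, an inductive system $(C_n,\gamma_n)$ of separable $C^*$-algebras with limit $C$ is a \emph{shape system} for $C$ if every $\gamma_n\colon C_n\to C_{n+1}$ is semiprojective. The purpose of this note is to give a simpler proof of Carri\'on's theorem.

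\begin{theorem}[{\cite[Theorem~1.1]{Car26}}]\label{thm:main}
For separable $C^*$-algebras $A$ and $B$ and any shape system $(C_n,\gamma_n)$ for $SA\otimes\K$, there is an exact sequence of abelian groups
\[
0\longrightarrow\llo[C_n,S^2B\otimes\K]\xrightarrow{\ \partial\ }E(A,B)\xrightarrow{\ \Theta\ }\llim[C_n,SB\otimes\K]\longrightarrow0,
\]
natural in $A$ and $B$, with $\im\partial=\ker\Theta=\cz$. Thus $\partial$ and $\Theta$ induce isomorphisms
\[
\llo[C_n,S^2B\otimes\K]\cong\cz,\qquad EL(A,B)\cong\llim[C_n,SB\otimes\K].
\]
The $n$th coordinate of $\Theta(x)$ is represented by a $^*$-homomorphism asymptotically homotopic to the restriction of $x$ to $C_n$.
\end{theorem}

The proof in \cite{Car26} rests on Dadarlat's theorem \cite[Theorem~3.5]{Dad94}, which identifies $[[C,D]]$ with the homotopy classes of homotopy-coherent families of $^*$-homomorphisms $C_n\to D$. It also uses Pimsner's condition and the Hausdorffization theorem from \cite{CS24}. Coherence is an issue because semiprojectivity lifts an asymptotic morphism separately at each stage, and the lifts do not match.

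We avoid this by lifting only once. Write $C$ as the quotient of a projective algebra $F$ by the ideal generated by one positive element $h$. An asymptotic morphism from $C$ to $D$ lifts to a path $r$ in $\Hom(F,D)$ with $\|r(t)(h)\|\to0$. The sublevel sets of $x\mapsto\|x(h)\|$ are nested subspaces of $\Hom(F,D)$, and they are the mapping spaces of one particular shape system. For that system the theorem is an elementary statement about paths. We pass to other shape systems only afterwards, when homotopy classes are all that matter and no coherence is required.

Several ingredients are old. Softening relations is Blackadar's construction of shape systems \cite[Theorem~4.3]{Bla85}; see \cite[Lemma~7.3]{LS12} for self-adjoint generators and \cite{HKM03} for merging relations into one. The classification of rays by $\varprojlim$ and $\varprojlim^1$ is classical in shape theory and proper homotopy theory \cite{Qui73}, \cite[Chapter~16]{Geo08}, and passing to limits over shrinking tolerances is also the strategy of \cite{WY26}. The loops in Lemmas~\ref{lem:partial} and~\ref{lem:onto} are those of \cite[Section~3]{Car26}. What we add is the observation that the ray picture gives the whole theorem directly, topology included. The only facts taken without proof are textbook ones, recalled at the start of Sections~\ref{sec:prelim} and~\ref{sec:natural}.

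Section~\ref{sec:prelim} sets up rays and computes the closure of zero. Section~\ref{sec:milnor} proves exactness for the particular shape system. Section~\ref{sec:natural} deals with arbitrary shape systems and naturality.

\section{Preliminaries}\label{sec:prelim}

Homomorphisms are $^*$-homomorphisms, ideals are closed, sequences start at $n=0$, and $I=[0,1]$. Throughout, $C$ is a separable $C^*$-algebra, $R$ is an arbitrary one, and $D=SB\otimes\K$ for some $C^*$-algebra $B$. With the point-norm topology on $\Hom(C,R)$ we have
\[
[C,R]=\pi_0\Hom(C,R),\qquad [C,SR]=\pi_1(\Hom(C,R),0).
\]

Put $\As R=C_b(\Rp,R)/C_0(\Rp,R)$. Up to equivalence, an asymptotic morphism from $C$ to $R$ is a homomorphism $C\to\As R$. The set $[[C,R]]$ consists of these, modulo the homotopies given by homomorphisms $C\to\As(C(I,R))$. The orthogonal sum $\oplus$ makes $[C,D]$, $[C,SD]$ and $[[C,D]]$ abelian groups. On $[C,SD]$ it agrees with concatenation of loops, by the Eckmann--Hilton argument. See \cite[Sections~25.1 and~25.4]{Bla98}.

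A homomorphism $\sigma\colon Q\to C$ of separable algebras is \emph{semiprojective} if, for every inductive system $(R_k)$ with surjective connecting maps and every homomorphism $\phi\colon C\to\varinjlim R_k$, the map $\phi\sigma$ lifts to some $R_k$. Let $\mathrm H(Q,D)$ be the image of $\Hom(Q,D)$ in $[[Q,D]]$, with the quotient topology.

\begin{definition}[{\cite[Definition~2.3]{CS24}}]\label{def:top}
The topology of $[[C,D]]$ is the initial topology for the maps $\sigma^*\colon[[C,D]]\to\mathrm H(Q,D)$, where $\sigma\colon Q\to C$ runs over the semiprojective homomorphisms.
\end{definition}

(That $\sigma^*$ takes values in $\mathrm H(Q,D)$ will be seen again in the proof of Proposition~\ref{prop:theta}.)

Let $F$ be the universal $C^*$-algebra generated by a sequence of self-adjoint contractions, and put $X(R)=\Hom(F,R)$. Evaluation on the generators identifies $X(R)$ with the space of sequences of self-adjoint contractions in $R$, with the product topology. So $X(R)$ is a convex subset of a locally convex space; line segments in $X(R)$ always refer to this structure. Self-adjoint contractions lift along surjections, and hence so do homomorphisms defined on $F$.

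A \emph{presentation} of $C$ is a surjection $q\colon F\to C$ together with a positive contraction $h\in F$ that generates $\ker q$ as an ideal. One always exists: choose any surjection $q$ and a strictly positive contraction $h$ in $\ker q$. Fix a presentation, and define the \emph{defect} of $x\in X(R)$ by
\[
\delta(x)=\|x(h)\|.
\]
The function $\delta$ is continuous, and it vanishes exactly on $\Hom(C,R)$. Composing $x$ with a homomorphism out of $R$ does not increase its defect. Put
\[
P_n=F/\langle(h-2^{-n})_+\rangle,\qquad X_n(R)=\{x\in X(R):\delta(x)\le2^{-n}\}.
\]
Then $\Hom(P_n,R)=X_n(R)$, and $X(R)=X_0(R)\supseteq X_1(R)\supseteq\cdots$. Let $q_n\colon P_n\to C$ be the map induced by $q$.

\begin{lemma}[cf.\ {\cite[Theorem~4.3]{Bla85}}]\label{lem:shape}
The quotient maps $P_n\to P_{n+1}$ form a shape system for $C$. In particular, each $q_n$ is semiprojective.
\end{lemma}

\begin{proof}
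The limit is $C$ because $(h-2^{-n})_+\to h$. Let $R=\varinjlim R_k$ with surjective connecting maps, and let $x\in X_{n+1}(R)$. Lift $x$ to $X(R_0)$. The defects of the images of the lift in $X(R_k)$ decrease to $\delta(x)<2^{-n}$. For large $k$ the image therefore lies in $X_n(R_k)=\Hom(P_n,R_k)$, and it is the required lift.
\end{proof}

A \emph{ray} is a continuous map $r\colon\Rp\to X(R)$ with $\delta(r(t))\to0$ as $t\to\infty$. A \emph{homotopy of rays} is a continuous map $H\colon I\times\Rp\to X(R)$ with $\delta(H(s,t))\to0$ uniformly in $s$. Equivalently, it is a ray in $X(C(I,R))$.

A continuous map $r\colon\Rp\to X(R)$ is the same thing as a homomorphism $F\to C_b(\Rp,R)$. It is a ray exactly when the composite $F\to\As R$ annihilates $h$. In that case the composite descends to a homomorphism $\hat r\colon C\to\As R$.

\begin{lemma}\label{lem:rays}
The assignment $r\mapsto\hat r$ induces a bijection from the homotopy classes of rays in $X(R)$ onto $[[C,R]]$.
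\end{lemma}

\begin{proof}
Every homomorphism $C\to\As R$ is of the form $\hat r$, since its composite with $q$ lifts to $C_b(\Rp,R)$. A homotopy of rays $H$ gives an asymptotic homotopy $\hat H$. So the map is well defined and onto.

Suppose that $\hat r=\hat r'$. The straight-line homotopy from $r$ to $r'$ and the constant homotopy at $r$ define homomorphisms $F\to\As(C(I,R))$ that agree on the generators. They therefore agree on $h$, so the straight-line homotopy is a homotopy of rays.

Now suppose only that $\hat r$ and $\hat r'$ are asymptotically homotopic. By the first paragraph, applied to $C(I,R)$, the asymptotic homotopy is $\hat H$ for a homotopy of rays $H$. By the second, the two ends of $H$ are homotopic to $r$ and $r'$.
\end{proof}

From now on we write $X_n=X_n(D)$ and $[r]\in[[C,D]]$ for the class of a ray $r$. The orthogonal sum is computed on rays pointwise in $t$, and it preserves each $X_n$. We have
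\[
[P_n,D]=\pi_0X_n,\qquad[P_n,SD]=\pi_1(X_n,0),
\]
and the structure maps of both towers are induced by the inclusions $X_{n+1}\subseteq X_n$.

If $\tau\colon\Rp\to\Rp$ is continuous and tends to infinity, then the \emph{reparametrization} $r\circ\tau$ is homotopic to $r$, through $r((1-s)t+s\tau(t))$. Given paths $a_n$ in $X_n$ with $a_n(1)=a_{n+1}(0)$, we write $a_0*a_1*\cdots$ for the ray that traverses $a_n$ during $[n,n+1]$. Every ray $r$ has a reparametrization of this form: cut it at times $0=t_0<t_1<\cdots\to\infty$ with $r([t_n,\infty))\subseteq X_n$.

A ray $r$ eventually stays in one path component of $X_n$, and so does a homotopy of rays. Call this component $\Theta_n[r]$. We obtain a group homomorphism
\[
\Theta=(\Theta_n)_n\colon[[C,D]]\longrightarrow\llim[P_n,D].
\]
If $r([t_0,\infty))\subseteq X_n$, then the homomorphisms $r(\max(st,t_0))\colon P_n\to D$ form an asymptotic homotopy from $r(t_0)$ to $\hat rq_n$. Hence, for $x\in[[C,D]]$,
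\begin{equation}\label{eq:restrict}
q_n^*x\ \text{ is the image of }\ \Theta_n(x)\ \text{ under }\ [P_n,D]\to\mathrm H(P_n,D).
\end{equation}

\begin{proposition}\label{prop:theta}
The map $\Theta$ is onto, and $\ker\Theta=\cz$.
\end{proposition}

\begin{proof}
Given $([x_n])_n\in\llim\pi_0X_n$, join $x_n$ to $x_{n+1}$ by a path $a_n$ in $X_n$. Then $\Theta[a_0*a_1*\cdots]=([x_n])_n$.

For the kernel, give each $\pi_0X_n$ the discrete topology. We show that $[[C,D]]$ has the initial topology for the maps $\Theta_n$. The closure of zero is then $\bigcap_n\ker\Theta_n=\ker\Theta$.

A semiprojective $\sigma\colon Q\to C=\varinjlim P_n$ factors as $q_n\lambda$ for some $n$ and some $\lambda\colon Q\to P_n$. By \eqref{eq:restrict}, $\sigma^*=\lambda^*q_n^*$ takes values in $\mathrm H(Q,D)$ and factors through $\Theta_n$. So it is enough to prove that each $\Theta_n$ is continuous in the topology of Definition~\ref{def:top}.

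Consider the natural map $g\colon X_{n+1}\to\pi_0X_n$. It is locally constant, because each point of $X_{n+1}$ has a convex neighborhood in $X(D)$ on which $\delta<2^{-n}$. Suppose that $y,y'\in X_{n+1}$ have the same class in $[[P_{n+1},D]]$. Apply Lemma~\ref{lem:rays} to $P_{n+1}$, presented by the relation $(h-2^{-n-1})_+$. It gives a homotopy $H$ between the constant rays $y$ and $y'$ with
\[
\limsup_{t\to\infty}\ \max_{s\in I}\ \delta(H(s,t))\le2^{-n-1}.
\]
For large $t$, the path $H(\,\cdot\,,t)$ joins $y$ to $y'$ in $X_n$, so $g(y)=g(y')$. Thus $g$ descends to a continuous map $\mathrm H(P_{n+1},D)\to\pi_0X_n$. Its composite with the continuous map $q_{n+1}^*$ is $\Theta_n$, by \eqref{eq:restrict}.
\end{proof}

\section{The connecting map and the exact sequence}\label{sec:milnor}

We keep the presentation of $C$ and prove the theorem for the shape system $(P_n)$.

\begin{theorem}\label{thm:soft}
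There is an exact sequence of abelian groups
\[
0\to\llo[P_n,SD]\xrightarrow{\ \partial\ }[[C,D]]\xrightarrow{\ \Theta\ }\llim[P_n,D]\to0
\]
with $\im\partial=\ker\Theta=\cz$.
\end{theorem}

\subsection{Concatenating loops}

By definition, $\llo[P_n,SD]$ is the cokernel of $1-\sh$ on $\prod_n\pi_1(X_n,0)$, where $\sh(\eta_0,\eta_1,\dots)=(\eta_1,\eta_2,\dots)$ and a loop in $X_{n+1}$ is regarded as a loop in $X_n$.

\begin{lemma}\label{lem:partial}
For loops $\eta_n$ at $0$ in $X_n$, the formula $(\eta_n)_n\mapsto[\eta_0*\eta_1*\cdots]$ defines a group homomorphism $\partial\colon\llo[P_n,SD]\to\ker\Theta$.
\end{lemma}

\begin{proof}
Based homotopies of the loops $\eta_n$ inside $X_n$ join up to a homotopy of rays, so the formula defines a map on $\prod_n\pi_1(X_n,0)$. It is additive because $\oplus$ is computed pointwise. It vanishes on the image of $1-\sh$ because $\eta_1*\eta_2*\cdots$ is a reparametrization of $\eta_0*\eta_1*\cdots$. Its values lie in $\ker\Theta$ because the ray passes through $0$ at every integer time.
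\end{proof}

\subsection{Exactness}

\begin{lemma}\label{lem:onto}
The image of $\partial$ is all of $\ker\Theta$.
\end{lemma}

\begin{proof}
Represent an element of $\ker\Theta$ by a ray $r=a_0*a_1*\cdots$. Since $r([n,\infty))\subseteq X_n$ and $\Theta_n[r]=0$, there is a path $k_n$ in $X_n$ from $r(n)$ to $0$. For $s\in I$ put $k_n^s(u)=k_n(su)$ and
\[
a_n^s=\overline{k_n^s}*a_n*k_{n+1}^s,
\]
where the bar denotes reversal. This is a path in $X_n$ from $k_n(s)$ to $k_{n+1}(s)$. Hence $a_0^s*a_1^s*\cdots$ is a homotopy of rays. At $s=0$ it is a reparametrization of $r$, and at $s=1$ it is a concatenation of loops at $0$.
\end{proof}

\begin{lemma}\label{lem:inj}
The kernel of $\partial$ is zero.
\end{lemma}

\begin{proof}
Suppose that the class of $r=\eta_0*\eta_1*\cdots$ is zero. By Lemma~\ref{lem:rays} there is a homotopy of rays $H$ with $H(0,\,\cdot\,)=r$ and $H(1,\,\cdot\,)=0$. Choose an increasing sequence of integers $t_n>n$ with $H(I\times[t_n,\infty))\subseteq X_n$, and put
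\[
p_n=r|_{[n,t_n]}*H(\,\cdot\,,t_n).
\]
This is a loop at $0$ in $X_n$. The map $H$ sends the rectangle $I\times[t_n,t_{n+1}]$ into $X_n$ and is constant on the side $s=1$. So, in $\pi_1(X_n,0)$,
\[
[p_n]=[\,r|_{[n,t_{n+1}]}*H(\,\cdot\,,t_{n+1})\,]=[\eta_n]+[p_{n+1}].
\]
That is, $([\eta_n])_n=(1-\sh)([p_n])_n$.
\end{proof}

Theorem~\ref{thm:soft} follows from Proposition~\ref{prop:theta} and Lemmas~\ref{lem:partial}--\ref{lem:inj}.

\section{Naturality and change of shape system}\label{sec:natural}

Let $(C_n,\gamma_n)$ and $(R_k)$ be inductive systems with limits $C$ and $R$, and write $\gamma_{\infty,n}\colon C_n\to C$ for the canonical maps. A \emph{morphism} $\xi\colon(C_n)\to(R_k)$ will mean a morphism of ind-objects of the homotopy category, that is, an element of $\llim_n\varinjlim_k[C_n,R_k]$. It is represented by homomorphisms $\xi_n\colon C_n\to R_{k(n)}$, with $k(n)$ strictly increasing, that commute with the connecting maps up to homotopy. We say that $\xi$ \emph{covers} $f\colon C\to R$ if the natural map
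\begin{equation}\label{eq:cover}
\llim_n\varinjlim_k\,[C_n,R_k]\longrightarrow\llim_n\,[C_n,R]
\end{equation}
sends $\xi$ to $([f\gamma_{\infty,n}])_n$. A composite of morphisms covers the composite of the homomorphisms they cover.

Since $\varprojlim$ and $\varprojlim^1$ are functors on towers regarded as pro-groups \cite[Chapter~II, \S6]{MS82}, a morphism $\xi$ functorially induces maps $\llim[R_k,D]\to\llim[C_n,D]$ and $\llo[R_k,SD]\to\llo[C_n,SD]$. They are given by
\begin{equation}\label{eq:induced}
(\xi^*x)_n=\xi_n^*x_{k(n)},\qquad(\xi^*\eta)_n=\xi_n^*\big(\eta_{k(n)}+\dots+\eta_{k(n+1)-1}\big),
\end{equation}
where each summand is first restricted to $R_{k(n)}$.

The next lemma is a form of Blackadar's uniqueness theorem for shape systems \cite[Section~3 and Corollary~4.9]{Bla85}. The defect function gives a quick proof.

\begin{lemma}\label{lem:cover}
If $(C_n,\gamma_n)$ is a shape system, then \eqref{eq:cover} is bijective. Hence each homomorphism $C\to R$ is covered by exactly one morphism.
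\end{lemma}

\begin{proof}
Fix $n$ and choose a presentation of $C_{n+1}$, with defect $\delta'$ and associated shape system $(P'_m)$. By semiprojectivity, $\gamma_n$ lifts to some $\lambda\colon C_n\to P'_m$. Put $V(R)=\{x\in X(R):\delta'(x)<2^{-m}\}$ and $G_n(R)=\pi_0V(R)$. The maps
\[
\Hom(C_{n+1},R)\subseteq V(R)\subseteq\Hom(P'_m,R)\xrightarrow{\ \lambda^*\ }\Hom(C_n,R)
\]
factor $\gamma_n^*$, naturally in $R$, as $[C_{n+1},R]\to G_n(R)\to[C_n,R]$. Interleaved towers have the same inverse limit, so we may replace $[C_n,\,\cdot\,]$ by $G_n$ on both sides of \eqref{eq:cover}. It now suffices to show that $\varinjlim_kG_n(R_k)\to G_n(R)$ is bijective.

The union $Y$ of the images of the $X(R_k)$ is dense in $X(R)$, and $V(R)$ is a union of convex, relatively open subsets of $X(R)$. So each path component of $V(R)$ meets $Y$, and two points of $Y$ in the same component are joined in $V(R)$ by a polygonal path with vertices in $Y$. Such a point or path lifts to some $X(R_k)$. For a path we lift the vertices, and the lifts of the two endpoints may be prescribed. As $l\to\infty$, the defect of the image of the lift in $X(R_l)$ decreases pointwise to the defect in $X(R)$. By compactness of $I$, that image lies in $V(R_l)$ for large $l$. The case of a point gives surjectivity, and the case of a path gives injectivity.
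\end{proof}

\begin{proposition}\label{prop:natural}
The sequence of Theorem~\ref{thm:soft} is natural in $B$. It is also natural for homomorphisms $f\colon C\to C'$ of separable algebras with arbitrary presentations, where the maps on the outer terms are induced by the morphism covering $f$.
\end{proposition}

\begin{proof}
A homomorphism $B\to B'$ acts by composition, which does not increase defects and commutes with concatenation. This gives naturality in $B$.

Mark the data for $C'$ with primes, and choose $\tilde f\colon F\to F$ with $q'\tilde f=fq$. Since $\tilde f(h)\in\ker q'$, the norm of its image in $P'_k$ tends to $0$. So there are integers $0=k(0)<k(1)<\cdots$ such that $\tilde f$ descends to homomorphisms $P_n\to P'_{k(n)}$. These represent the morphism $\xi$ covering $f$.

Precomposition with $\tilde f$ maps $X'_{k(n)}$ into $X_n$. It therefore takes rays to rays, and it induces $f^*\colon[[C',D]]\to[[C,D]]$. The first formula in \eqref{eq:induced} now gives $\Theta f^*=\xi^*\Theta'$. By the second, $\partial\xi^*\eta$ is represented by the concatenation of the loops
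\[
(\eta_{k(n)}*\dots*\eta_{k(n+1)-1})\circ\tilde f,\qquad n\ge0.
\]
This ray is a reparametrization of $(\eta_0*\eta_1*\cdots)\circ\tilde f$, so $\partial\xi^*=f^*\partial'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=SA\otimes\K$ and $D=SB\otimes\K$, and choose a presentation of $C$. By Lemmas~\ref{lem:shape} and~\ref{lem:cover}, the identity of $C$ is covered by a morphism $\xi\colon(C_n)\to(P_k)$ and by a morphism in the other direction. By uniqueness the two are mutually inverse. Hence $\xi$ induces isomorphisms
\[
\llim[P_k,D]\cong\llim[C_n,D],\qquad\llo[P_k,SD]\cong\llo[C_n,SD].
\]
Substituting these in Theorem~\ref{thm:soft} gives the exact sequence, with $\im\partial=\ker\Theta=\cz$. The $n$th coordinate of $\Theta(x)$ is now $\xi_n^*\Theta_{k(n)}(x)$. By \eqref{eq:restrict}, its image in $[[C_n,D]]$ is $\xi_n^*q_{k(n)}^*x=\gamma_{\infty,n}^*x$, as asserted.

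Naturality in $B$ is preserved, since $\xi$ does not depend on $B$. Let $f\colon C\to C'$ be induced by a homomorphism $A\to A'$, and let $(C'_n)$ be any shape system for $C'=SA'\otimes\K$. By uniqueness, the morphism $(C_n)\to(C'_n)$ covering $f$ is the composite
\[
(C_n)\longrightarrow(P_k)\longrightarrow(P'_k)\longrightarrow(C'_n)
\]
of the morphisms covering the identity, $f$, and the identity. So naturality in $A$ follows from Proposition~\ref{prop:natural}. The case in which $f$ is the identity shows that the sequence is independent of the presentation and, up to canonical isomorphism, of the shape system.
\end{proof}

\begin{remark}
The last assertion of Theorem~\ref{thm:main} is the property by which $\Theta$ is defined in \cite[Proposition~2.8]{Car26}, so the two maps agree. For the system $(P_n)$, the ray $\eta_0*\eta_1*\cdots$ represents the homotopy limit that defines $\partial$ in that paper. Our proof uses nothing about $C$ except separability, and it does not use separability of $B$. It therefore also gives the more general sequence for $[[C,D]]$ in \cite[Theorem~3.1]{Car26}.
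\end{remark}

\end{document}
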